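\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ll}{\mathcal{L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
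\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Ternary graphs, odd induced subgraphs, and cellular spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kim, the independence complex of a ternary graph (one with no induced cycle of length divisible by three) is contractible or has the homotopy type of a sphere. We show that these homotopy spheres are organized by genuine spheres. The induced subgraphs of a ternary graph that have an odd number of independent sets, ordered by inclusion, form the face poset of a regular CW complex, and every open interval of this poset is a PL sphere. The same holds for every simplicial complex that is spherical over $\F$ in the sense of Faridi and Holleben. The proof combines a parity argument with Steenrod squares.

This CW complex supports the minimal free resolution of the Stanley--Reisner ideal over every field. We obtain closed formulas for the minimal resolutions of the edge and cover ideals of all ternary graphs. We also prove that every Cohen--Macaulay spherical complex is a PL ball or a PL sphere. Finally, we extend these results to hypergraphs with no special cycle of length divisible by three.
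\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology and the commutative algebra of independence complexes of \emph{ternary} graphs, those in which no induced cycle has length divisible by three. Kalai and Meshulam conjectured that the reduced Euler characteristic of such a complex is $0$ or $\pm1$, and more strongly that its reduced Betti numbers sum to at most one. The first conjecture was proved by Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}, and the second by Zhang and Wu \cite{ZW}. Kim \cite{Kim} then showed that the complex is contractible or homotopy equivalent to a sphere.

Faridi and Holleben \cite{FH} turned the homological conclusion into a definition. A simplicial complex is \emph{spherical} if every complex obtained from it by links and deletions is acyclic or has the homology of a sphere. We always take coefficients in $\F$ in this definition.

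Bayer, Danner, Holleben, Kramer and Yang \cite{BDHKY} studied when a ternary graph $G$ produces an actual sphere. They proved that $\Ind(G)$ is a homology sphere whenever it is a homotopy sphere of its own dimension, and that it is then the boundary of a polytope if $G$ is also planar. These hypotheses are restrictive, since the independence complex of a ternary graph need not even be pure. We look instead for a geometric object attached to every ternary graph.

For a complex $\Delta$ on $V$, call $X\subseteq V$ \emph{odd} if the induced subcomplex $\Delta[X]$ has an odd number of faces, counting the empty face. Let $\Pp(\Delta)$ be the set of odd sets, ordered by inclusion. When $\Delta=\Ind(G)$ with $G$ ternary, the odd sets are exactly the induced subgraphs for which Kim's theorem gives a sphere.

\begin{question}\label{q:main}
Let $G$ be a ternary graph. Is $\Pp(\Ind(G))$ the face poset of a regular CW complex?
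\end{question}

For the $5$-cycle, the odd sets are the empty set, the five edges, the five paths on three vertices, and the whole cycle. They form the face poset of a pentagon. Our main result answers Question~\ref{q:main} positively, for all spherical complexes.

\begin{restatable}{mainthm}{thmA}\label{t:main}
Let $\Delta$ be a spherical complex, for instance the independence complex of a ternary graph. Then $\Pp(\Delta)$ has a rank function $\rho$, and for all odd sets $Y\subsetneq X$ the order complex of the open interval $(Y,X)$ is a PL sphere of dimension $\rho(X)-\rho(Y)-2$. In particular, $\Pp(\Delta)$ is the face poset of a regular CW complex $K(\Delta)$.
\end{restatable}

Order complexes are flag. So every ternary graph with a noncontractible independence complex produces a flag PL sphere, whether or not it is planar or well-covered.

The complex $K(\Delta)$ also has an algebraic meaning. Describing the maps in the minimal free resolution of a monomial ideal is a long-standing problem. The most satisfactory answer is a regular cell complex supporting the resolution, in the sense of Bayer and Sturmfels \cite{BS}, but in general no CW complex does so \cite{Velasco}. Among ternary graphs, regular cell complexes are known for complete bipartite graphs \cite{Visscher} and Ferrers graphs \cite{CN}. For forests, Barile and Macchia \cite{BM} used discrete Morse theory to find a supporting CW complex; that method does not guarantee regularity.

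\begin{restatable}{mainthm}{thmB}\label{t:resolution}
Let $\Delta$ be a spherical complex on $V$, let $\K$ be a field, and let $R=\K[x_v : v\in V]$. The minimal free resolution of $R/I_\Delta$ has one basis element $e_X$ for each odd set $X$, in homological degree $\rho(X)$, and its differential is
\[
\partial e_X=\sum_{Y\lessdot X}\varepsilon(Y,X)\Big(\prod_{v\in X\setminus Y}x_v\Big)e_Y .
\]
Here $Y$ runs over the maximal odd proper subsets of $X$, and $\varepsilon(Y,X)=\pm1$ are the incidence numbers of $K(\Delta)$.
\end{restatable}

This covers the edge ideals and cover ideals of all ternary graphs, including all chordal bipartite graphs, and the facet ideals of all simplicial forests.

\begin{remark}
For spherical $\Delta$, the poset $\Pp(\Delta)$ is the \emph{Betti poset} of $I_\Delta$ in the sense of Clark and Mapes \cite{CM}. The closest published result to Theorems~\ref{t:main} and~\ref{t:resolution} is due to Clark and Tchernev \cite{CT}: the Betti poset of a rigid monomial ideal supports its minimal resolution, and its lower intervals have the homology of spheres. For rigid ideals those intervals need not be homeomorphic to spheres (Remark~\ref{r:sharp}). Theorem~\ref{t:main} determines the PL type of all intervals.
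\end{remark}

We then return to the complex $\Delta$ itself, and strengthen the conclusion of \cite[Theorem A]{BDHKY} from a homology sphere to a PL sphere.

\begin{restatable}{mainthm}{thmC}\label{t:cm}
Every Cohen--Macaulay spherical complex is a PL ball or a PL sphere. In particular, a $d$-dimensional spherical complex that is homotopy equivalent to $S^d$ is a PL sphere.
\end{restatable}

Lastly, we give a combinatorial source of spherical complexes that are not flag. Kim \cite{KimHyp} proved that the reduced Betti numbers of $\Ind(H)$ sum to at most one when the hypergraph $H$ has no Berge cycle of length divisible by three. She asked whether $\Ind(H)$ is then contractible or a homotopy sphere \cite[Question 5.5]{KimHyp}. Our lemmas give this under a weaker hypothesis.

\begin{restatable}{mainthm}{thmD}\label{t:hyper}
Let $H$ be a hypergraph with no special cycle of length divisible by three. Then $\Ind(H)$ is spherical, and it is collapsible or homotopy equivalent to a sphere.
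\end{restatable}

Section~\ref{s:background} fixes notation and states the results we quote. Section~\ref{s:families} proves a pairing property shared by $\Delta$ and $\Pp(\Delta)$. Section~\ref{s:poset} contains the proof of Theorem~\ref{t:main}. We deduce Theorem~\ref{t:resolution} in Section~\ref{s:resolutions}, and Theorems~\ref{t:cm} and~\ref{t:hyper} in Section~\ref{s:balls}. Section~\ref{s:future} lists some problems that we leave open.

\section{Background}\label{s:background}

\subsection{Simplicial complexes and minors}
A \emph{simplicial complex} $\Delta$ on a finite set $V$ is a family of subsets of $V$, called faces, that is closed under taking subsets. Elements of $V$ need not be faces. The complex $\{\emptyset\}$ is the sphere of dimension $-1$. The \emph{void} complex, which has no faces, is acyclic; it will only occur as a minor.

For $A\subseteq B\subseteq V$, the \emph{minor} $\Delta[A,B]$ is the complex on $B\setminus A$ given by
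\[
\Delta[A,B]=\{\sigma\subseteq B\setminus A : \sigma\cup A\in\Delta\}.
\]
The minors are the complexes obtained from $\Delta$ by links and deletions, and $\Delta[B]=\Delta[\emptyset,B]$ is the induced subcomplex on $B$.

Homology and cohomology have coefficients in $\F$ unless stated otherwise. We write $b(\Delta)$ for the total dimension of the reduced homology of $\Delta$, and $b(C)$ for the total dimension of the homology of a chain complex $C$. Then
\begin{equation}\label{e:parity}
b(C)\equiv\dim C \pmod 2,\qquad b(\Delta)\equiv|\Delta| \pmod 2.
\end{equation}
The complex $\Delta$ is \emph{spherical} if $b(\Delta[A,B])\le1$ for all $A\subseteq B$. Minors of a spherical complex are spherical. So is its Alexander dual, whose minors are the duals of the minors.

\subsection{Graphs and hypergraphs}
The \emph{independence complex} $\Ind(H)$ of a graph or hypergraph $H$ consists of the vertex sets that contain no edge. For a graph $G$, every nonvoid minor of $\Ind(G)$ has the same faces as the independence complex of an induced subgraph. Hence the next theorem shows that $\Ind(G)$ is spherical when $G$ is ternary.

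\begin{theorem}[{\cite[Theorem 1.1]{Kim}}]\label{t:kim}
The independence complex of a ternary graph is contractible or homotopy equivalent to a sphere.
\end{theorem}

A \emph{special cycle} of length $k\ge3$ in a hypergraph consists of distinct vertices $v_1,\dots,v_k$ and edges $E_1,\dots,E_k$ with $E_i\cap\{v_1,\dots,v_k\}=\{v_i,v_{i+1}\}$, indices taken modulo $k$. Every special cycle is a Berge cycle.

\subsection{Free resolutions}
The \emph{Stanley--Reisner ideal} $I_\Delta\subseteq R=\K[x_v:v\in V]$ is generated by the monomials $x^X=\prod_{v\in X}x_v$ with $X\notin\Delta$. The ideal $I_{\Ind(G)}$ is the edge ideal of $G$, and the ideal of the Alexander dual is the cover ideal. Hochster's formula \cite[Corollary 5.12]{MS} states that $\Tor^R_i(R/I_\Delta,\K)$ lies in squarefree multidegrees, and that
\begin{equation}\label{e:hochster}
\Tor^R_i(R/I_\Delta,\K)_X\cong\tilde H^{|X|-i-1}(\Delta[X];\K)\qquad\text{for }X\subseteq V.
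\end{equation}

\subsection{Cell complexes and collapsibility}
The \emph{order complex} of a poset is the simplicial complex of its chains. We denote the order complex of an open interval $(Y,X)$ by $\Omega(Y,X)$.

Let $Q$ be a finite poset with least element $\hat0$, and suppose that $\Omega(\hat0,Z)$ is a sphere for every $Z>\hat0$. Then $Q$ is the face poset of a regular CW complex, with $\hat0$ as the empty cell \cite[Proposition 3.1]{Bjorner}. The barycentric subdivision of this complex is the order complex of $Q\setminus\{\hat0\}$, and the closed cell $Z$ is the cone over $\Omega(\hat0,Z)$. If all these spheres are PL, we call it a \emph{PL cell complex}. Simplicial complexes are examples.

We use three facts from \cite[Chapter 3]{RS}. Removing the interior of a PL $d$-ball from a closed PL $d$-manifold leaves a PL manifold. If the closed manifold is a PL sphere, what remains is a PL ball (Newman's theorem). A collapsible PL manifold is a PL ball (Whitehead's theorem).

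\begin{definition}
A \emph{pairing} of a finite poset is a linear extension $Z_1,\dots,Z_{2k}$ such that $Z_{2j-1}<Z_{2j}$ for every $j$.
\end{definition}

In a pairing, $Z_{2j}$ necessarily covers $Z_{2j-1}$. The following lemma is standard.

\begin{lemma}\label{l:whitehead}
\begin{enumerate}[(a)]
\item A PL cell complex whose face poset, including the empty cell, has a pairing is collapsible.
\item Let $M$ be a closed PL $d$-manifold and $D\subseteq M$ a PL $d$-ball. If the complement of the interior of $D$ is collapsible, then $M$ is a PL sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $k>1$, then $Z_{2k-1}$ is a free face of the maximal cell $Z_{2k}$. The rest of the boundary of $Z_{2k}$ is a PL ball by Newman's theorem, so removing the two cells is a PL collapse. Repeating this leaves the vertex $Z_2$.

(b) The complement is a PL ball by Whitehead's theorem. So $M$ is the union of two PL balls along their boundaries.
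\end{proof}

\section{Spherical families and their pairings}\label{s:families}

For a family $\Ll$ of subsets of $V$ and sets $A\subseteq B$, put
\[
\Ll_A^B=\{X\in\Ll : A\subseteq X\subseteq B\}.
\]

\begin{definition}
Let $C$ be a chain complex over $\F$ with a homogeneous basis $\{e_X : X\in\Ll\}$, such that $\partial e_X$ involves only elements $e_Y$ with $Y\subsetneq X$. The elements $e_X$ with $X\in\Ll_A^B$ span a subquotient complex $C_A^B$. We call $\Ll$ a \emph{spherical family} if there is such a $C$ with $b(C_A^B)\le1$ for all $A\subseteq B$.
\end{definition}

A spherical complex is a spherical family, by means of its augmented chain complex. The odd sets give a second example.

\begin{lemma}\label{l:oddfamily}
Let $\Delta$ be a spherical complex. Then $\Pp=\Pp(\Delta)$ is a spherical family, and
\[
|\Pp_A^B|\equiv|\Delta[B\setminus A,B]| \pmod 2\qquad\text{for all }A\subseteq B.
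\]
In particular, $|\Pp_\emptyset^B|$ is even whenever $B\notin\Delta$.
\end{lemma}

\begin{proof}
Let $\mathbf F$ be the minimal multigraded free resolution of $R/I_\Delta$ over $\K=\F$. By \eqref{e:parity} and \eqref{e:hochster}, it has exactly one basis element $e_X$ for each odd set $X$, of multidegree $X$. By minimality, $e_Y$ can occur in $\partial e_X$ only if $Y\subsetneq X$, and its coefficient is then $x^{X\setminus Y}$. Let $C$ be obtained from $\mathbf F$ by setting all variables equal to $1$.

Fix $A\subseteq B$, and write $R_B=\F[x_v:v\in B]$. The part of $\mathbf F$ in multidegrees supported on $B$ is a free $R_B$-resolution of $R_B/I_{\Delta[B]}$, with basis $\{e_X: X\subseteq B\}$.

Now set $x_v=1$ for all $v\in B\setminus A$. This operation is exact on multigraded modules, since it amounts to inverting these variables and taking the part of degree zero in them. The result is a free $R_A$-resolution of $R_A/I_{\Delta'}$, where $\Delta'=\Delta[B\setminus A,B]$, and $e_X$ now has multidegree $X\cap A$.

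Tensoring this resolution with the residue field and taking multidegree $A$ gives exactly $C_A^B$. By \eqref{e:hochster} we obtain $b(C_A^B)=b(\Delta')\le1$. The congruence follows from \eqref{e:parity}. If $A=\emptyset$ and $B\notin\Delta$, then $\Delta'$ is void.
\end{proof}

In the rest of this section, $\Ll$ is a spherical family with chain complex $C$. Given $A\subseteq B$ and $T\subseteq U\subseteq B\setminus A$, let
\[
n_U(T)=|\{X\in\Ll_A^B : X\cap U=T\}|.
\]
The next two lemmas compare these numbers across the subsets of $U$. Comparisons of this kind also drive the arguments in \cite{CSSS,Kim,FH}.

\begin{lemma}\label{l:pattern}
Let $|U|\ge2$. It is impossible that $n_U(\emptyset)$ and $n_U(U)$ are even while all other $n_U(T)$ are odd.
\end{lemma}

\begin{proof}
Suppose this happens. Filter $C_A^B$ by $|X\cap U|$. In filtration degree $p$, the first page of the spectral sequence is the direct sum over $|T|=p$ of the homology of
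\[
C(T)=C_{A\cup T}^{\,B\setminus(U\setminus T)}.
\]
We have $b(C(T))\le1$ and $\dim C(T)=n_U(T)$. So this homology is zero for $T=\emptyset$ and $T=U$, and one-dimensional for every other $T$.

If $|U|=2$, the first page has dimension two and lies in a single filtration degree. Hence $b(C_A^B)=2$, a contradiction.

Let $|U|\ge3$. Take $T\ne U$ with $|T|\ge2$, and $u\in T$. There is a short exact sequence
\[
0\to C(T\setminus u)\to C_{A\cup(T\setminus u)}^{\,B\setminus(U\setminus T)}\to C(T)\to0 .
\]
The middle term has $b\le1$, so the connecting homomorphism is nonzero, and hence an isomorphism. These connecting homomorphisms are the components of $d^1$.

The Hasse diagram of the nonempty proper subsets of $U$ is connected. So there is an integer $q$ such that the homology of each such $C(T)$ lies in degree $|T|+q$. Thus the first page has a single row, and $E^2=E^\infty$.

A one-dimensional space over $\F$ has a unique basis. Therefore $(E^1,d^1)$ is, up to a shift, the unaugmented chain complex of the boundary of the simplex on $U$. Its homology has dimension two, and again $b(C_A^B)=2$.
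\end{proof}

\begin{lemma}\label{l:split}
Suppose that $|\Ll_A^B|$ is even and positive. Then either $\Ll_A^B=\{A,B\}$, or there is $v\in B\setminus A$ such that $|\Ll_A^{B\setminus v}|$ and $|\Ll_{A\cup v}^B|$ are both even.
\end{lemma}

\begin{proof}
The hypothesis forces $A\ne B$. Assume there is no such $v$, so that both numbers are odd for every $v\in B\setminus A$. We claim that for every nonempty $U\subseteq B\setminus A$, the number $n_U(T)$ is odd exactly when $T\in\{\emptyset,U\}$.

For $|U|=1$ this is our assumption. Let $|U|\ge2$ and argue by induction. Define $m(T)\in\F$ to be $n_U(T)+1$ if $T\in\{\emptyset,U\}$, and $n_U(T)$ otherwise. For $u\in U$ and $T\subseteq U\setminus u$ we have
\[
n_U(T)+n_U(T\cup u)=n_{U\setminus u}(T),
\]
so the claim for $U\setminus u$ gives $m(T)=m(T\cup u)$. Hence $m$ is constant. Lemma~\ref{l:pattern} excludes the constant $1$, and the claim follows.

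For $U=B\setminus A$ each $n_U(T)$ is $0$ or $1$, so the claim says that $\Ll_A^B=\{A,B\}$.
\end{proof}

The last step is the usual passage from a decision tree to a sequence of collapses, due to Kahn, Saks and Sturtevant \cite{KSS}.

\begin{proposition}\label{p:pairing}
If $\Ll$ is a spherical family and $|\Ll_A^B|$ is even, then the poset $\Ll_A^B$ has a pairing.
\end{proposition}

\begin{proof}
This is clear if $\Ll_A^B$ is empty or equals $\{A,B\}$. Otherwise take $v$ from Lemma~\ref{l:split}. By induction on $|B\setminus A|$, both $\Ll_A^{B\setminus v}$ and $\Ll_{A\cup v}^B$ have pairings. No member of the second family is contained in a member of the first. So the first pairing followed by the second is a pairing of $\Ll_A^B$.
\end{proof}

\section{Spheres arising from odd sets}\label{s:poset}

Throughout this section $\Delta$ is a spherical complex, $\Pp=\Pp(\Delta)$, and $C$ is the chain complex from the proof of Lemma~\ref{l:oddfamily}. Let $\rho(X)$ be the homological degree of $e_X$. The empty set is odd and $\rho(\emptyset)=0$. A nonempty odd set $X$ is not a face of $\Delta$, because a face $X$ has $2^{|X|}$ subfaces.

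\begin{lemma}\label{l:graded}
If $X$ covers $Y$ in $\Pp$, then $e_Y$ occurs in $\partial e_X$ and $\rho(X)=\rho(Y)+1$. If $Y\subseteq X$ are odd sets with $\rho(X)=\rho(Y)+2$, then $(Y,X)$ has exactly two elements.
\end{lemma}

\begin{proof}
If $X$ covers $Y$, then $C_Y^X$ has basis $e_Y,e_X$. Its differential is nonzero because $b(C_Y^X)\le1$. This proves the first statement, and shows that $\rho$ is a rank function.

For the second, let $(Y,X)$ have $k$ elements. By the first statement $k\ge1$, and the coefficient of $e_Y$ in $\partial\partial e_X$ is $k$ modulo $2$. So $k$ is even. Also $1\ge b(C_Y^X)\ge k-2$, so $k=2$.
\end{proof}

The proof of Theorem~\ref{t:main} is by induction. At each step the open interval will be a closed PL manifold, and Proposition~\ref{p:pairing} will show that it is a sphere provided it has an even number of elements. For lower intervals this parity is given by Lemma~\ref{l:oddfamily}. For the other intervals we must rule out manifolds of odd Euler characteristic, such as the real and complex projective planes. We do so with a form of the classical fact that the top cell of such a manifold does not split off after suspension.

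\begin{lemma}\label{l:steenrod}
Let $\Omega$ be a pure $m$-dimensional simplicial complex in which every $(m-1)$-face lies in exactly two facets, and suppose that $\tilde H^i(\Omega)=0$ for $i<m$. If the link $M$ of a nonempty face $c$ is a closed manifold of positive dimension, then the Euler characteristic $\chi(M)$ is even.
\end{lemma}

\begin{proof}
If $\dim M$ is odd, then $\chi(M)=0$. So let $\dim M=2j$ with $j\ge1$, and put $s=|c|$. Then $m=2j+s$. The sums of all facets of $\Omega$ and of $M$ are cycles modulo $2$. Denote their classes by $[\Omega]$ and $[M]$.

Let $\Omega'$ be the subcomplex of faces that do not contain $c$. The quotient $\Omega/\Omega'$ equals $(\bar c*M)/(\partial c*M)$, where $\bar c$ is the full simplex on $c$. It is therefore homotopy equivalent to the iterated suspension $\Sigma^sM$. The resulting map $f\colon\Omega\to\Sigma^sM$ sends $[\Omega]$ to the suspension of $[M]$, since the facets of $\Omega$ containing $c$ correspond to the facets of $M$.

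Let $a\in H^j(M)$, and let $\tilde a\in H^{j+s}(\Sigma^sM)$ be its suspension. As $0<j+s<m$, we have $f^*\tilde a=0$. Steenrod squares are natural, commute with suspension, and satisfy $\Sq^ja=a\smile a$ \cite[Section 4.L]{Hatcher}. Hence
\[
\langle a\smile a,[M]\rangle=\langle\Sq^j\tilde a,f_*[\Omega]\rangle=\langle\Sq^jf^*\tilde a,[\Omega]\rangle=0 .
\]
So the cup product form on $H^j(M)$ is alternating. It is nondegenerate by Poincar\'e duality modulo $2$, which does not require $M$ to be connected or orientable. Thus $\dim H^j(M)$ is even. By Poincar\'e duality again, $\chi(M)\equiv\dim H^j(M)\pmod2$.
\end{proof}

\thmA*

\begin{proof}
By Lemma~\ref{l:graded}, $\rho$ is a rank function. We prove the statement about $\Omega(Y,X)$ by induction on $\rho(X)$ and, for fixed $X$, by induction on $r=\rho(X)-\rho(Y)$. For $r=1$ the open interval is empty, and for $r=2$ it consists of two points by Lemma~\ref{l:graded}. Let $r\ge3$ and $M=\Omega(Y,X)$.

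\emph{Step 1: $M$ is a closed PL manifold of dimension $r-2$.} The link in $M$ of a vertex $Z$ is $\Omega(Y,Z)*\Omega(Z,X)$. The first factor is a PL sphere by the outer induction, and the second by the inner induction. Their join is a PL sphere of dimension $r-3$.

Since every $\Omega(Y,Z)$ is a PL sphere, $M$ is also the barycentric subdivision of a PL cell complex $K$ with face poset $[Y,X)$, in which $Y$ is the empty cell.

\emph{Step 2: $\Omega(\emptyset,X)$ is homotopy equivalent to a sphere of dimension $\rho(X)-2$.} By the outer induction alone, $[\emptyset,X)$ is the face poset of a PL cell complex $K_0$. Since $X\notin\Delta$, Lemma~\ref{l:oddfamily} and Proposition~\ref{p:pairing} give a pairing of $[\emptyset,X]$. Its last pair consists of $X$ and a set $Z_0$ covered by $X$. The other pairs form a pairing of the face poset of $K_0$ with the open cell $Z_0$ removed.

By Lemma~\ref{l:whitehead}(a), $K_0$ is therefore obtained from a contractible complex by attaching one cell of dimension $\rho(X)-2$.

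\emph{Step 3: $[Y,X]$ has an even number of elements.} For $Y=\emptyset$ this is Lemma~\ref{l:oddfamily}. Otherwise, let $c$ be a maximal chain of $(\emptyset,Y]$. It is a nonempty face of $\Omega(\emptyset,X)$, and its link is $M$.

By Lemma~\ref{l:graded}, the complex $\Omega(\emptyset,X)$ is pure of dimension $\rho(X)-2$, and each face of codimension one lies in exactly two facets. By Steps 1 and 2, Lemma~\ref{l:steenrod} applies, so $\chi(M)$ is even. The nonempty cells of $K$ are the elements of $(Y,X)$, so $|(Y,X)|\equiv\chi(M)\equiv0\pmod2$.

\emph{Step 4: $M$ is a PL sphere.} By Step 3 and Proposition~\ref{p:pairing}, the interval $[Y,X]$ has a pairing. Its last pair consists of $X$ and a top-dimensional cell $Z$ of $K$. By Lemma~\ref{l:whitehead}(a), the complex $K$ with the open cell $Z$ removed is collapsible. The closed cell $Z$ is a PL ball, so Lemma~\ref{l:whitehead}(b) applies.

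This completes the induction. The case $Y=\emptyset$ shows that $\Pp$ is the face poset of a PL cell complex $K(\Delta)$, in which the cell $X$ has dimension $\rho(X)-1$.
\end{proof}

The parity found in Step 3 can be stated with no reference to topology.

\begin{corollary}
Let $U$ be a nonempty independent set in a ternary graph $G$. Then at least one of $G$, $G-U$ and $G-N[U]$ has an even number of independent sets.
\end{corollary}

\begin{proof}
If $V$ and $V\setminus U$ are odd, then the interval $[V\setminus U,V]$ has an even number of elements. By Lemma~\ref{l:oddfamily}, so does $\Ind(G)[U,V]$, whose faces are the independent sets of $G-N[U]$.
\end{proof}

\begin{remark}\label{r:sharp}
It is not enough to assume $b\le1$ for induced subcomplexes only. Take the face poset of a triangulated Poincar\'e homology sphere and add a top element. Like every finite atomic lattice, this is the lcm-lattice of a monomial ideal \cite{Mapes}, which we may take to be squarefree after polarizing. Call it $I_\Delta$.

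Multigraded Betti numbers are given by the homology of the lower intervals of the lcm-lattice \cite[Theorem 2.1]{GPW}. So this ideal is rigid, every induced subcomplex of $\Delta$ has $b\le1$, and $\Pp(\Delta)$ is the given lattice. Its proper part is not a sphere.
\end{remark}

\section{Minimal free resolutions}\label{s:resolutions}

Orient the cells of $K(\Delta)$, and let $\varepsilon(Y,X)$ be the coefficients of its augmented cellular chain complex over $\Z$. As $K(\Delta)$ is regular, $\varepsilon(Y,X)=\pm1$ if $X$ covers $Y$, and $\varepsilon(Y,X)=0$ otherwise.

\thmB*

\begin{proof}
The formula defines a complex of free multigraded $R$-modules, with $e_X$ in multidegree $X$. Following \cite{BS}, we examine it in one multidegree at a time. In a multidegree with support $W$, it is the augmented cellular chain complex over $\K$ of the subcomplex of $K(\Delta)$ with face poset $\Pp_\emptyset^W$.

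If $W\in\Delta$, then $\Pp_\emptyset^W=\{\emptyset\}$, and the homology is $\K$ in homological degree $0$. If $W\notin\Delta$, the subcomplex is collapsible by Lemma~\ref{l:oddfamily}, Proposition~\ref{p:pairing} and Lemma~\ref{l:whitehead}(a), so the homology vanishes.

Hence the complex resolves $R/I_\Delta$. It is minimal because $X\setminus Y$ is nonempty in every term.
\end{proof}

Eom, Kim and Kim \cite{EKK} asked for the dimension of the sphere in Theorem~\ref{t:kim}. They expressed it through domination numbers for a subclass of ternary graphs, and Faridi and Holleben \cite{FH} computed it from filtrations by links and deletions. It can also be read from the poset of odd sets.

\begin{corollary}\label{c:dimension}
Let $\Delta$ be a spherical complex on $V$. The projective dimension of $R/I_\Delta$ is the length of a longest chain of odd sets. If $V$ is odd, then all maximal chains of odd sets have the same length $r$, and the reduced homology of $\Delta$ lies in dimension $|V|-r-1$.
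\end{corollary}

\begin{proof}
This follows from Theorem~\ref{t:resolution}, Lemma~\ref{l:graded} and \eqref{e:hochster}.
\end{proof}

\begin{example}
Let $G$ be the $7$-cycle, and write $P_k$ for the path on $k$ vertices. The nonempty odd sets induce the following graphs.
\[
\begin{array}{c|c|c|c|c|c}
\text{rank} & 1 & 2 & 3 & 4 & 5\\ \hline
\text{subgraphs} & P_2 & P_3,\ P_2\sqcup P_2 & P_5,\ P_3\sqcup P_2 & P_6 & G\\ \hline
\text{number} & 7 & 14 & 14 & 7 & 1
\end{array}
\]
So $K(\Ind(G))$ is a single $4$-cell whose boundary has $f$-vector $(7,14,14,7)$, and $\Ind(G)$ has homology in dimension $7-5-1=1$.

If $u$ and $w$ are at distance two in $G$, then the facets $V\setminus u$ and $V\setminus w$ intersect in a path with two edges, which is not a cell. Hence the cells in Theorem~\ref{t:main} need not be polytopes.
\end{example}

\section{Balls, spheres, and hypergraphs}\label{s:balls}

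We now apply Proposition~\ref{p:pairing} to the family $\Delta$ itself.

\begin{lemma}\label{l:homotopy}
A spherical complex $\Delta$ is collapsible if $|\Delta|$ is even, and homotopy equivalent to a sphere if $|\Delta|$ is odd.
\end{lemma}

\begin{proof}
The even case follows from Proposition~\ref{p:pairing} and Lemma~\ref{l:whitehead}(a). In the odd case we use induction on $|\Delta|$, starting from $\{\emptyset\}$. For a vertex $v$ we have $|\Delta|=|\del_\Delta(v)|+|\lk_\Delta(v)|$. So one of these two complexes is contractible and the other is a homotopy sphere. Then $\Delta$ is homotopy equivalent to $\del_\Delta(v)$ or to the suspension of $\lk_\Delta(v)$.
\end{proof}

In particular, whether a spherical complex is Cohen--Macaulay does not depend on the field.

\thmC*

\begin{proof}
Let $\Delta$ be Cohen--Macaulay and spherical of dimension $d$. We use induction on $d$. If $d\le0$, then $\Delta$ is $\{\emptyset\}$, one point, or two points.

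Let $d\ge1$. Then $\Delta$ is pure and connected, and its vertex links are Cohen--Macaulay and spherical. By induction they are PL balls or PL spheres, so $\Delta$ is a PL manifold.

If $|\Delta|$ is even, then $\Delta$ is collapsible by Lemma~\ref{l:homotopy}, and so it is a PL ball by Whitehead's theorem.

If $|\Delta|$ is odd, then $\Delta$ has nonzero reduced homology. This homology lies in dimension $d$, so the connected manifold $\Delta$ is closed. The link of a vertex $v$ is then a sphere, and has an odd number of faces. Hence $\del_\Delta(v)$ has an even number of faces and is collapsible. Lemma~\ref{l:whitehead}(b), applied to the star of $v$, shows that $\Delta$ is a PL sphere.

For the last statement, let $\Delta$ be spherical of dimension $d$ and homotopy equivalent to $S^d$. By Corollary~\ref{c:dimension}, $R/I_\Delta$ has projective dimension $|V|-d-1$. Its depth is then $d+1$ by the Auslander--Buchsbaum formula, so $\Delta$ is Cohen--Macaulay. Since it is not contractible, it is a PL sphere.
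\end{proof}

\begin{corollary}\label{c:selfdual}
Let $\Delta$ be a spherical $d$-sphere with $n$ vertices. Then $K(\Delta)$ is a single closed cell of dimension $n-d-2$, and $X\mapsto V\setminus X$ is an order-reversing involution of its face poset.
\end{corollary}

\begin{proof}
The vertex set $V$ is odd and has rank $n-d-1$. By Alexander duality in the sphere $\Delta$, we have $b(\Delta[X])=b(\Delta[V\setminus X])$ for every $X\subseteq V$.
\end{proof}

\begin{remark}
The coefficients $\F$ in the definition of a spherical complex matter. In the six-vertex triangulation of the real projective plane, each vertex link is a pentagon, and each vertex deletion is the Alexander dual of a pentagon. So this complex is spherical and Cohen--Macaulay over every field of characteristic other than $2$. It is neither a ball nor a sphere, and the Betti numbers of its ideal depend on the field.
\end{remark}

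For hypergraphs we pass to the bipartite incidence graph. This device goes back to Nagel and Reiner \cite{NR}; we include the short computation that we need.

\thmD*

\begin{proof}
Let $J$ be the bipartite graph joining each vertex of $H$ to the edges that contain it. For $k\ge3$, its induced cycles of length $2k$ are the special cycles of $H$ of length $k$. So $J$ is ternary.

Put $\Delta=\Ind(H)$ and fix $A\subseteq B$. Let $W=B\setminus A$, let $\mathcal E$ be the set of edges of $H$ contained in $B$, and let $J'$ be the subgraph of $J$ induced on $W\cup\mathcal E$. A set $\tau\subseteq W$ meets every member of $\mathcal E$ if and only if $W\setminus\tau\in\Delta[A,B]$.

Filter the augmented chain complex of $\Ind(J')$ by the number of vertices that a face has in $W$. The faces meeting $W$ in a given set $\tau$ form a shifted augmented chain complex of the full simplex on $\{E\in\mathcal E:E\cap\tau=\emptyset\}$. This complex is acyclic unless $\tau$ meets every member of $\mathcal E$.

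So the first page of the spectral sequence is a single row, with these sets $\tau$ as a basis, and $d^1$ removes one element. Complementation in $W$ identifies it with the augmented cochain complex of $\Delta[A,B]$. Hence $b(\Delta[A,B])=b(\Ind(J'))\le1$ by Theorem~\ref{t:kim}. Thus $\Delta$ is spherical, and Lemma~\ref{l:homotopy} gives the rest.
\end{proof}

\section{Future work}\label{s:future}

Our proofs recognize spheres through Whitehead's theorem, so they produce no shellings.

\begin{question}
Are the spheres $\Omega(Y,X)$ of Theorem~\ref{t:main} shellable? Is the independence complex of every Cohen--Macaulay ternary graph vertex decomposable?
\end{question}

When a spherical $d$-sphere has $d+4$ vertices, the self-dual cell of Corollary~\ref{c:selfdual} is a polygon. This is the range in which spheres are described by planar Gale diagrams and are always polytopal. One may hope that $K(\Delta)$ can serve as a Gale diagram in general.

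\begin{question}
Is every spherical complex that is a sphere the boundary of a simplicial polytope?
\end{question}

The results above do not settle the main coloring problem for ternary graphs. Their chromatic number is bounded \cite{BCT}, and we know of no example that needs four colors.

\begin{question}
Is every ternary graph $3$-colorable?
\end{question}

\end{document}
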